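\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\it Proof: }}
\newcommand{\QED}{\hfill$\blacksquare$}

\title{Retrospective Interference Alignment within a Single Channel Use}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maleki, Jafar and Shamai showed that with delayed channel state information at the transmitters, the 2 user X channel achieves $8/7$ degrees of freedom (DoF) and the 3 user interference channel achieves $9/8$ DoF. We derive both results from one observation. If one transmitter sends a complex symbol while another sends a real symbol, then every receiver can read off a real number that the first transmitter can compute afterwards. Sharing these numbers gives $7/6>8/7$ DoF on the X channel in three channel uses, and $9/8$ DoF on the interference channel in four. The shortest earlier schemes known to us for these targets take five and eight channel uses. Decoding is explicit, and the only condition to check is that a ratio of channel coefficients is not real.
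\end{abstract}

\section{Introduction}

Maddah-Ali and Tse \cite{MAT} found that outdated channel state information at the transmitter (CSIT) increases the DoF of the vector broadcast channel. Their transmitter rebuilds what an unintended receiver has overheard and sends it again. Distributed transmitters cannot do this, because the overheard signal mixes symbols held at different places. The main result of Maleki, Jafar and Shamai \cite{MJS} is that a gain survives nevertheless: $8/7$ DoF are achievable on the X channel and $9/8$ DoF on the 3 user interference channel. Their precoders are built from null vectors of random matrices, and decodability rests on determinants that are checked numerically.

Reference \cite{GMK} raised the X channel value to $6/5$ with a scheme over five channel uses, which is the simplest proof of the $8/7$ result that we know. Reference \cite{LAS} reviews that scheme and shows that no linear scheme over $\C$ exceeds $6/5$. For the interference channel, \cite{AGK} achieves $36/31$ with a three-phase scheme over 31 channel uses. Our aim is a shorter proof of the two delayed CSIT theorems of \cite{MJS}, and we do not improve on the values $6/5$ and $36/31$. The separate results of \cite{MJS} on output feedback are not treated here.

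\subsubsection*{Delayed CSIT Model}

There are $K\in\{2,3\}$ transmitters and $K$ receivers, each with one antenna. In channel use $n$, Receiver $k$ observes
\[
Y_k(n)=\sum_{j=1}^K H_{kj}(n)X_j(n)+Z_k(n),
\]
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$ and each input has average power at most $P$. As in \cite{MJS}, the channel matrices are i.i.d.\ over time and continuously distributed, with entries bounded away from zero and infinity. Receivers know all channel states, and transmitters know only the past ones. A rate of $d\log P-o(\log P)$ is said to carry $d$ DoF.

We first take ``continuous'' to mean that the complex channel matrix has a density. Section \ref{sec:real} covers real channels and other laws without atoms. Given a density, in every channel use we have almost surely
\begin{equation}\label{eq:generic}
\frac{H_{kj}}{H_{kl}}\notin\R
\qquad\text{and}\qquad
\frac{H_{kj}/H_{kl}}{H_{mj}/H_{ml}}\notin\R
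\qquad (j\ne l,\ k\ne m).
\end{equation}
Indeed, when the other coefficients are fixed, each condition fails only if $H_{kj}$ lies on one particular line in $\C$.

\section{Similarities and Differences with Earlier Schemes}

The schemes of \cite{MJS,GMK,AGK} all begin by sending redundancy, so that a receiver can eliminate one transmitter and keep an equation that another transmitter can rebuild. Reference \cite{AGK} calls this partial interference nulling. In \cite{GMK}, one transmitter sends two symbols over two channel uses while the other repeats a single symbol. The unintended receiver combines its two outputs to remove the repeated symbol. This is done once for each receiver, and a fifth channel use exchanges the two resulting equations as in \cite{MAT}.

Our X channel scheme keeps the outline of \cite{GMK} and removes the repetition. A real symbol is already redundant in a complex channel use, and it is eliminated by taking an imaginary part. Nulling therefore takes one output and one operation, and it needs no channel variation. Real inputs on a complex channel are an instance of the asymmetric complex signaling introduced in \cite{CJW}. That technique was used with delayed CSIT in \cite{TAV}, to make existing interference channel schemes work over constant channels. Here it serves to shorten the scheme. Linear schemes over $\C$ cannot be shortened in this way: delivering $n+1$ symbols in $n$ uses of the X channel requires $(n+1)/n\le 6/5$ by \cite{LAS}, that is, $n\ge5$.

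Our interference channel scheme differs from the delayed CSIT scheme of \cite{MJS}, in which all three transmitters are always active. It borrows instead the pairwise schedule that \cite{MJS} uses for \emph{output} feedback, where the output of the idle receiver is retransmitted. With delayed CSIT no transmitter knows that output. After scaling, however, one transmitter knows its imaginary part, and this is enough.

\begin{center}
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{X channel} & \multicolumn{3}{c}{3 user interference channel}\\
Scheme & \cite{MJS} & \cite{GMK} & Theorem \ref{th:X} & \cite{MJS} & \cite{AGK} & Theorem \ref{th:IC}\\ \hline
Channel uses & 7 & 5 & 3 & 8 & 31 & 4\\
DoF & $8/7$ & $6/5$ & $7/6$ & $9/8$ & $36/31$ & $9/8$
\end{tabular}
\end{center}

\section{The X Channel}\label{sec:X}

In the X channel, $K=2$ and each transmitter has an independent message for each receiver.

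As usual we describe schemes without noise, and we first record why this is legitimate. Suppose that a block of $T$ channel uses carries $N$ real symbols, a complex symbol counting as two. Suppose that the inputs are $\R$-linear in the symbols with bounded coefficients, and that almost surely each symbol is an $\R$-linear function of the noiseless outputs of its receiver. Then
\begin{equation}\label{eq:count}
\text{$N/(2T)$ DoF are achievable.}
\end{equation}
To see this, repeat the block and code each symbol separately with power $\kappa P$. A small enough constant $\kappa>0$ meets the power constraint. Applied to the noisy outputs, the function that recovers a symbol $u$ returns $u+z$. Given the channel states, $z$ is Gaussian with a finite variance $\sigma^2$ that does not depend on $P$. This is a memoryless real fading channel with its state known at the receiver, so it supports every rate below $\frac12\mathbb{E}\log(1+\kappa P/\sigma^2)$ per block \cite{TV}. By Fatou's lemma this quantity is at least $\frac12\log P-o(\log P)$, which gives (\ref{eq:count}).

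\begin{theorem}\label{th:X}
With delayed CSIT, $7/6$ DoF, and hence $8/7$ DoF, are achievable almost surely on the 2 user X channel.
\end{theorem}

\proof For $n=1,2$, Receiver $n$ wants a complex symbol $a_n$ from Transmitter 1 and a real symbol $b_n$ from Transmitter 2. Receiver 1 also wants a real symbol $c$ from Transmitter 1. The inputs are as follows, with real numbers $s_1,s_2$ defined in (\ref{eq:s}).
\[
\begin{array}{c|ccc}
n & 1 & 2 & 3\\ \hline
X_1(n) & a_1 & a_2 & (s_1+s_2)+ic\\
X_2(n) & b_1 & b_2 & 0
\end{array}
\]

\subsubsection*{First 2 Channel Uses}
In channel use $n\in\{1,2\}$, let each receiver divide its output by its gain from Transmitter 2. The unintended receiver $m=3-n$ then holds $ga_n+b_n$, where $g=H_{m1}(n)/H_{m2}(n)$. Since $b_n$ is real, the imaginary part of this number is
\begin{equation}\label{eq:s}
s_n=\im(ga_n).
\end{equation}
So Receiver $m$ knows $s_n$. Transmitter 1 also knows $s_n$ once channel use $n$ is over, because $s_n$ involves only its own symbol and a past channel state.

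\subsubsection*{Last Channel Use}
Only Transmitter 1 is active, so both receivers learn $s_1+s_2$ and $c$. Receiver $n$ subtracts the term it already knows and obtains $s_n$.

\subsubsection*{Retrospective Decoding}
Receiver $n$ now returns to channel use $n$, and we drop the subscript $n$ from $a,b,s$. It holds $y=g'a+b$ with $g'=H_{n1}(n)/H_{n2}(n)$, and $\rho=g'/g$ is not real by (\ref{eq:generic}). Write $ga=r+is$ with $r$ real. Then $y-i\rho s=\rho r+b$, and taking imaginary parts gives
\begin{equation}\label{eq:decode}
r=\frac{\im(y-i\rho s)}{\im\rho},\qquad a=\frac{r+is}{g},\qquad b=y-g'a .
\end{equation}
Thus seven real symbols are delivered in three channel uses, and (\ref{eq:count}) gives $7/6$ DoF. \QED

\medskip
{\it Remark:} The alignment takes place at the unintended receiver, which sees $(r+b)+is$. The symbols $r$ and $b$ come from different transmitters and share one real dimension. Transmitter 1 finds out only in retrospect which component of $a$ played the role of $r$. Transmitter 2 needs no CSIT.

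\medskip
{\it Remark:} Time sharing over the relabelings of transmitters and receivers gives each of the four messages $7/24$ DoF, which exceeds the $2/7$ per message of \cite{MJS}. One may also run the first two channel uses twice and send the second sum $s_1+s_2$ in place of $c$. This delivers twelve real symbols in five channel uses and recovers the $6/5$ DoF of \cite{GMK}.

\section{Interference Channel with 3 Users}\label{sec:IC}

Now $K=3$, and Transmitter $k$ has a message for Receiver $k$ only. User indices, and the indices of the first three channel uses, are read modulo 3.

\begin{theorem}\label{th:IC}
With delayed CSIT, $9/8$ DoF are achievable almost surely on the 3 user interference channel, with $3/8$ DoF for each user.
\end{theorem}

\proof User $k$ has a complex symbol $a_k$ and a real symbol $b_k$. The inputs are as follows.
\[
\begin{array}{c|cccc}
n & 1 & 2 & 3 & 4\\ \hline
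X_1(n) & a_1 & 0 & b_1 & s_1\\
X_2(n) & b_2 & a_2 & 0 & s_2\\
X_3(n) & 0 & b_3 & a_3 & s_3
\end{array}
\]

{\bf Phase 1:} Channel use $n\in\{1,2,3\}$ carries $a_n$ and $b_{n+1}$. Exactly as in (\ref{eq:s}), the idle Receiver $n+2$ reads off
\[
s_n=\im(g_na_n),\qquad g_n=H_{n+2,n}(n)/H_{n+2,n+1}(n),
\]
and Transmitter $n$ can compute $s_n$ afterwards. In particular, Receiver $k$ knows $s_{k+1}$.

\medskip
{\bf Phase 2:} In channel use 4, Receiver $k$ subtracts the contribution of $s_{k+1}$ and divides by $H_{k,k-1}(4)$. This leaves $\lambda s_k+s_{k-1}$, where $\lambda=H_{kk}(4)/H_{k,k-1}(4)$ is not real by (\ref{eq:generic}). The imaginary part gives $s_k$, and subtraction then gives $s_{k-1}$.

For each $n\in\{k,k-1\}$, Receiver $k$ now holds both $s_n$ and $g'a_n+b_{n+1}$, where $g'=H_{kn}(n)/H_{k,n+1}(n)$. Since $k\ne n+2$, the ratio $g'/g_n$ is not real by (\ref{eq:generic}). So (\ref{eq:decode}) recovers $a_k$ from channel use $k$ and $b_k$ from channel use $k-1$. Each user receives three real symbols in four channel uses, and (\ref{eq:count}) completes the proof. \QED

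\section{Channels without a Complex Density}\label{sec:real}

Both theorems hold under weaker readings of ``continuous''. Let the channel be over $\F=\R$ or $\F=\C$, with DoF measured against $\frac12\log P$ in the real case. Assume only that the ratios in (\ref{eq:generic}) have no atoms. This holds if the coefficients are independent and have no atoms, or if they are real with a joint density.

Treat two consecutive channel uses as one. Inputs, outputs and gains become pairs $z=(z_1,z_2)\in\F^2$, multiplied and divided entrywise. Call a pair \emph{real} if its entries are equal, identify $(x,x)$ with $x\in\F$, and set
\[
i=(1,-1),\qquad \re z=\frac{z_1+z_2}{2},\qquad \im z=\frac{z_1-z_2}{2}.
\]
Then $z=\re z+i\im z$, and $\im$ is $\F$-linear and vanishes exactly on the real pairs. These facts and division by the gains are all that the two proofs use of complex arithmetic; the identity $i^2=-1$ is never needed. Condition (\ref{eq:generic}) now says that a ratio takes different values in two consecutive channel uses. This holds almost surely, because the two values are independent and have no atoms. Finally, each real symbol is now a full symbol of $\F$ and each step takes two channel uses, so the argument for (\ref{eq:count}) again gives $N/(2T)$. Both proofs therefore apply as written.

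Under this translation a real symbol is a repeated symbol, and the first two steps of our X channel scheme become the repetition steps of \cite{GMK}, up to the choice of which transmitter repeats.

\section{Conclusion}

Both delayed CSIT theorems of \cite{MJS} follow from the behavior of one channel use that carries a complex symbol and a real symbol. An unintended receiver sees one real number that a single transmitter can rebuild, and this number lets another receiver decode both symbols by (\ref{eq:decode}). Two such channel uses and one exchange give the X channel result. Three such channel uses and one exchange give the interference channel result.

\end{document}
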